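\documentclass[12pt,a4paper]{amsproc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\con}{\mathfrak c}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\dm}{{\diamond}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\Lip}{Lip}

\title{Isomorphic polyhedrality is not a three-space property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in {\sf ZFC} an exact sequence $0\To C(\omega^\omega)\To Z\To X\To 0$ in which $X$ is polyhedral, and even has a boundary with property $(\star)$, while $Z$ has no equivalent polyhedral norm. It follows that: (a) the three-space problem for isomorphic polyhedrality, posed by Castillo and Papini, has a negative answer; (b) the same holds for the existence of norms locally depending on finitely many coordinates and of locally finite tilings; (c) all twisted sums of $C(K)$ with spaces having a boundary with property $(\star)$ are isomorphically polyhedral exactly when $K$ has finite height, so that a theorem of Castillo and Salguero Alarc\'on about $c_0(\kappa)$ is optimal.
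\end{abstract}

\maketitle

\section{Introduction}

Let $0\To Y\To Z\To X\To 0$ be an exact sequence of Banach spaces in which $Y$ and $X$ have equivalent polyhedral norms. Must $Z$ have one? This is the three-space problem for isomorphic polyhedrality of Castillo and Papini \cite{troy}; see also \cite{cs,cs2} and the recent account \cite{talk}. Its partial answers have been affirmative:
\begin{itemize}
\item Castillo and Salguero Alarc\'on \cite{cs} show that $Z$ is isomorphically polyhedral when $Y=c_0(\kappa)$ and $X$ has a boundary with property $(\star)$.
\item In \cite{cs2} they reach the same conclusion when $Y=C(\alpha)$ for a countable ordinal $\alpha$ and $X$ is a separable polyhedral space with the bounded approximation property.
\item Even a twisted sum of $C(\omega^\omega)$ and $c_0$ with strictly singular quotient map can be isomorphically polyhedral \cite{castpapi}.
\end{itemize}
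The general answer is nevertheless negative, and it is so for the simplest separable $C(K)$-space after $c_0$.

\begin{thm}\label{main}
There is an exact sequence
$$0\To C(\omega^\omega)\To Z\To X\To 0$$
of Banach spaces of density at most $\con$ in which $X$ has a boundary with property $(\star)$ and $Z$ is not isomorphically polyhedral. In fact, for every equivalent norm on $Z$ there is a separable subspace that has no $\sigma$-compact boundary.
\end{thm}

No additional set-theoretic axiom is used. In Section \ref{brick} we build a space $E$ of functions, with isomorphically polyhedral completion, in which many disjointly supported sequences can be glued into single vectors. Each gluing comes with a new copy of $E$. In Section \ref{song} we show that if a convex function distinguishes between two particular kinds of vectors of $E$, then it does so again on arbitrarily small copies of $E$, a behaviour that polyhedral norms cannot have. In Section \ref{twist} we twist a subspace of $E$ with $C(\omega^\omega)$ in such a way that every equivalent norm is forced to make that distinction.

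\section{Preliminaries}

\subsection{Exact sequences}
All spaces are real. A \emph{twisted sum} of $Y$ and $X$ is the middle space of an exact sequence of Banach spaces $0\To Y\To Z\To X\To 0$; that is, a space $Z$ containing a copy of $Y$ with $Z/Y\simeq X$. A \emph{three-space property} is one that passes from $Y$ and $X$ to all their twisted sums. If $Y$ is a subspace of $Y'$, the pushout $(Y'\oplus Z)/\{(y,-y):y\in Y\}$ is a twisted sum of $Y'$ and $X$ that contains a copy of $Z$. We write $C(\omega^\omega)$ for $C([0,\omega^\omega])$.

\subsection{Polyhedral spaces}
A Banach space $X$ is \emph{polyhedral} if the unit ball of each of its finite-dimensional subspaces is a polytope, and \emph{isomorphically polyhedral} if this happens for some equivalent norm. The norm \emph{locally depends on finitely many coordinates} (is LFC) if near each nonzero point it is a function of finitely many elements of $X^*$.

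A \emph{boundary} is a subset $\mathcal B$ of the dual ball such that $\|x\|=\max_{f\in\mathcal B}f(x)$ for all $x$. It has \emph{property $(\star)$} if $g(x)<1$ whenever $\|x\|=1$ and $g$ is a weak*-accumulation point of $\mathcal B$. Equivalently, for each $x\neq0$ there is $\delta>0$ such that only finitely many $f\in\mathcal B$ satisfy $f(x)>\|x\|-\delta$. In that case the norm is polyhedral and LFC, and the restrictions of the elements of $\mathcal B$ to any subspace form a boundary with $(\star)$. For example, if $K=\{k_n:n\in\N\}$ is compact, the functionals $\pm(1+2^{-n})\delta_{k_n}$ form a boundary with $(\star)$ for an equivalent norm on $C(K)$.

Let us say that a norm has \emph{small boundaries} if every separable closed subspace has a boundary that is a countable union of norm-compact sets.

\begin{lem}\label{small}
Polyhedral norms and LFC norms have small boundaries.
\end{lem}
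\begin{proof}
By Fonf's structure theorem \cite{fonf,fonf2}, every separable polyhedral Banach space has a countable boundary. If a norm depends only on $f_1,\dots,f_n$ on an open set, its supporting functionals at the points of that set vanish on $\bigcap\ker f_i$, so they lie in the unit ball of the span of $f_1,\dots,f_n$. Countably many such open sets cover the sphere of a separable space.
\end{proof}

\subsection{Disjoint families of measures}
We will use Rosenthal's lemma \cite{ros} in the following form. Given positive measures $\nu_n$ of mass at most one, pairwise disjoint measurable sets $W_n$ and $\delta>0$, there is an infinite $M\subset\N$ such that $\nu_n(\bigcup_{k\in M\setminus\{n\}}W_k)\le\delta$ for all $n\in M$.

\section{Another brick in the wall}\label{brick}

\subsection{Words, blocks and systems}
Let $\Delta$ be the Cantor set. Fix a countable dense set $Q\subset\Delta$, a point $\infty\in\Delta\setminus Q$ and a symbol $\dm\notin\Delta$. Let $I$ be the set of nonempty finite words with letters in $\Delta$, except that the last letter may also be $\dm$. The \emph{section} of $y\in\ell_\infty(I)$ at a finite word $s\in\Delta^{<\omega}$ is the function $y_s\in\ell_\infty(I)$ given by $y_s(p)=y(sp)$; in particular $y_\emptyset=y$. Until further notice $\|\cdot\|$ is the supremum norm.

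Given $W\subset\Delta$, we denote by $[W]$ the set of words of $I$ whose first letter is in $W$, and by $[W]^+$ the set of those having at least two letters. The symbol $\chi_W$ stands for the indicator function of the set of \emph{one-letter} words in $[W]$, and $\chi_p$ for that of a single word $p\in I$.

We call $y\in\ell_\infty(I)$ \emph{thin} if for each $s$ there are only countably many $\alpha\in\Delta$ such that
\begin{equation}\label{eq:used}
y_s(\alpha)\neq y_s(\infty)\quad\text{or}\quad y_{s\alpha}\neq0 .
\end{equation}
A thin function has $y_s\ne0$ for only countably many $s$. Hence there are $\con$ thin functions, and for each of them the set $\lab(y)$ of those $\alpha$ that satisfy \eqref{eq:used} for some $s$ is countable.

A \emph{block} is a quadruple $(W,d,a,b)$ in which $W\subset\Delta$, the \emph{carrier}, is nonempty, countable and compact, and $d,a,b$ are thin functions supported on $[W]^+$ with
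$$|d|+|a|+|b|\le1 .$$

\begin{defin}
A \emph{system} $\cS$ consists of:
\begin{itemize}
\item A set $\Lambda$ of \emph{labels}, with $Q\subset\Lambda\subset\Delta\setminus\{\infty\}$.
\item A \emph{height} function $h:\Lambda\to\{0,1,2,\dots\}$ with $h^{-1}(0)=Q$.
\item For each $\alpha\in\Lambda\setminus Q$, a family of blocks $B^\alpha_q=(W^\alpha_q,d^\alpha_q,a^\alpha_q,b^\alpha_q)$ indexed by $q\in Q$. Their carriers are pairwise disjoint and consist of labels of height less than $h(\alpha)$, and every neighbourhood of $\alpha$ contains all but finitely many of them.
\end{itemize}
\end{defin}

For $\alpha\in\Lambda\setminus Q$ consider the countable compact set $V_\alpha=\{\alpha\}\cup\bigcup_qW^\alpha_q$ and define a linear isometry $J_\alpha:\ell_\infty(I)\to\ell_\infty(I)$ as follows: $J_\alpha y$ is supported on $[V_\alpha]^+$, its section at $\alpha$ is $y$, and
\begin{equation}\label{eq:J}
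J_\alpha y=y(\dm)\,d^\alpha_q+y(q)\,a^\alpha_q+y(q\dm)\,b^\alpha_q\qquad\text{on }[W^\alpha_q].
\end{equation}
For $\alpha\in Q$ let $V_\alpha=\{\alpha\}$ and let $J_\alpha y$ be the function supported on $[\{\alpha\}]^+$ whose section at $\alpha$ is $y$. For $\alpha\notin\Lambda$ put $V_\alpha=\emptyset$ and $J_\alpha=0$.

\begin{defin}
A function $y\in\ell_\infty(I)$ is \emph{coherent} if each $\alpha\in\Delta$ has a clopen neighbourhood $U$ such that
\begin{equation}\label{eq:coh}
y=y(\infty)\chi_\Delta+\big(y(\alpha)-y(\infty)\big)\chi_{V_\alpha}+J_\alpha y_\alpha\qquad\text{on }[U].
\end{equation}
The space $E=E(\cS)$ consists of those $y\in\ell_\infty(I)$ such that all sections $y_s$ are coherent and every infinite sequence of points of $\Delta$ has an initial segment $s$ with $y_s=0$. A block $(W,d,a,b)$ is \emph{admissible} if $\chi_W,d,a,b\in E$.
\end{defin}

Clearly $E$ is a linear space containing $\chi_\dm$ and $\chi_\Delta$. A bounded function belongs to $E$ if and only if it is coherent and its sections at one-letter words belong to $E$.

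\begin{lem}\label{basic}
Let $\cS$ be a system with set of labels $\Lambda$.
\begin{enumerate}
\item Every $y\in E$ is thin and $\lab(y)\subset\Lambda$. In particular, if $W$ is countable and $\chi_W\in E$ then $W\subset\Lambda$.
\item If $\cS'$ is obtained from $\cS$ by adding new labels, then $E(\cS)=\{y\in E(\cS'):\lab(y)\subset\Lambda\}$.
\item Suppose that all the blocks $B^\alpha_q$ are admissible. If $\alpha\in\Lambda$, $U\subset\Delta$ is clopen and $y\in E$, then $\chi_{V_\alpha\cap U}$ and $1_{[U]}J_\alpha y$ belong to $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $y$ is coherent, cover $\Delta$ with finitely many neighbourhoods as in \eqref{eq:coh}. For $\beta$ outside the corresponding countable sets $V_\alpha\subset\Lambda$ one has $y(\beta)=y(\infty)$ and $y_\beta=0$. Apply this to each section. If $W$ is countable and $\chi_W$ is thin then $\infty\notin W$, so $W=\lab(\chi_W)$.

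(2) When $y(\alpha)=y(\infty)$ and $y_\alpha=0$, condition \eqref{eq:coh} at $\alpha$ does not depend on the system. When $\alpha\in\Lambda$, it is the same for $\cS$ and $\cS'$. Together with (1), this gives both inclusions.

(3) Let $v$ be $\chi_{V_\alpha}$ or $J_\alpha y$. Then $v(\infty)=0$, $v_\alpha\in E$, and \eqref{eq:coh} holds at $\alpha$. Each $\beta\ne\alpha$ has a clopen neighbourhood $U'$ that omits $\alpha$ and meets at most one $W^\alpha_q$. On $[U']$ the function $v$ agrees with an element of $E$ that vanishes at $\infty$, so \eqref{eq:coh} holds at $\beta$ and $v_\beta\in E$. Thus $v\in E$. Since $v(\infty)=0$, the same local argument gives $1_{[U]}v\in E$.
\end{proof}

\subsection{There is a system in which every large family is glued}
Consider a family $\cF$ of blocks, or of any other objects having a carrier. Its \emph{limit points} are those $\alpha\in\Delta$ such that every neighbourhood of $\alpha$ contains the carrier of a member of $\cF$. They form a closed set, and we call $\cF$ \emph{spread} if this set is uncountable, hence of size $\con$. Once a system is given, $\cF$ is called \emph{large} if it is spread and its carriers consist of labels of uniformly bounded height.

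Two remarks will be needed. First, a spread family has a countable spread subfamily: choose one member for each clopen set that contains a carrier. Second, every limit point of $\cF_1\cup\cF_2$ is a limit point of $\cF_1$ or of $\cF_2$, so if the union is large then so is one of them.

The recursion below, in which each new convergent sequence receives a limit not used before, is borrowed from van Douwen \cite{vd}.

\begin{prop}\label{glue}
There is a system, all of whose blocks are admissible, with the following property. Let $\cF$ be a large family of admissible blocks, let $(f_B)_{B\in\cF}$ be bounded in $E^*$, and let $\delta>0$. Then there is an uncountable set $\Gamma\subset\Lambda\setminus Q$ of labels of equal height such that, for all $\alpha\in\Gamma$ and $q\in Q$, the block $B=B^\alpha_q$ belongs to $\cF$ and
\begin{equation}\label{eq:glue}
|f_B(v)|\le\delta\|v\|\quad\text{for all $v\in E$ supported on }[V_\alpha\setminus W^\alpha_q].
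\end{equation}
\end{prop}
\begin{proof}
A \emph{task} consists of a countable spread family $\cF$ of blocks, positive Radon measures $(\nu_B)_{B\in\cF}$ on $\Delta$ of mass at most one, and a number $\delta>0$. There are $\con$ tasks. List them in type $\con$ so that each appears cofinally often. We build an increasing chain of systems, starting with $\Lambda=Q$, taking unions at limit stages and adding at most one label at each step.

If the family $\cF$ of the current task is not a large family of admissible blocks for the current system, we do nothing. Otherwise, since there are fewer than $\con$ labels so far, $\cF$ has a limit point $\alpha\ne\infty$ that is neither a label nor an atom of any $\nu_B$. The carriers are compact and omit $\alpha$, so there is a sequence of members of $\cF$ whose carriers are pairwise disjoint and converge to $\alpha$. Pass to a subsequence by Rosenthal's lemma and index it as $(B^\alpha_q)_{q\in Q}$. Declare $\alpha$ a label, of height one more than the largest height occurring in the carriers of $\cF$. We have obtained
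\begin{equation}\label{eq:ros}
\nu_{B^\alpha_q}(V_\alpha\setminus W^\alpha_q)\le\delta\qquad(q\in Q).
\end{equation}

Let $\cS$ be the union of the chain. Its blocks are admissible by Lemma \ref{basic}(2). Given $\cF$, $(f_B)$ and $\delta$ as in the statement, we may assume that $\cF$ is countable and that each $f_B$ has been extended to a functional of norm at most one on $\ell_\infty(I)$. The finitely additive function $U\mapsto|f_B|(1_{[U]})$ on the clopen subsets of $\Delta$ extends to a Radon measure $\nu_B$. If $C\subset\Delta$ is closed and $v$ is supported on $[C]$, then
$$|f_B(v)|\le\|v\|\inf\{\nu_B(U):U\supset C\text{ clopen}\}=\|v\|\,\nu_B(C).$$
Since $\con$ has uncountable cofinality, Lemma \ref{basic} shows that $\cF$ is a large family of admissible blocks from some stage on. The task $(\cF,(\nu_B),\delta)$ therefore produces uncountably many labels, all of the same height. The sets $V_\alpha\setminus W^\alpha_q$ are closed, and so \eqref{eq:ros} gives \eqref{eq:glue}.
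\end{proof}

This system is fixed for the rest of the paper.

\subsection{The completion of $E$ is isomorphically polyhedral}
We attach weights to the evaluation functionals, a device familiar from the renorming of $C(K)$-spaces in \cite{fpst}.

\begin{prop}\label{poly}
The closure $\overline E$ of $E$ in $\ell_\infty(I)$ has an equivalent norm that admits a boundary with property $(\star)$.
\end{prop}
\begin{proof}
Let $I_0$ be the set of words whose last letter is in $\Lambda\cup\{\infty,\dm\}$ and whose other letters are labels. For $y\in E$ and $\alpha\notin\Lambda$ one has $y(s\alpha)=y(s\infty)$ and $y_{s\alpha}=0$, so $\|y\|=\sup_{I_0}|y|$. Define $\theta:I_0\to[1,3]$ by induction on the length: $\theta(\dm)=1$, $\theta(\infty)=3$ and, for $\alpha\in\Lambda$ and $p\in I_0$,
$$\theta(\alpha)=2-2^{-h(\alpha)},\qquad\theta(\alpha p)=\theta(\alpha)+2^{-h(\alpha)-3}\theta(p).$$
If $p$ begins with the label $\beta$ then $\theta(\beta)\le\theta(p)\le2-\frac58 2^{-h(\beta)}$, whence
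\begin{equation}\label{eq:gap}
\theta(p)\le\theta(\infty)-1,\qquad\theta(p)\le\theta(\alpha)-2^{-h(\alpha)-2}\ \text{ if }h(\alpha)>h(\beta).
\end{equation}
Also, for fixed $s\in\Lambda^{<\omega}$, the number $\theta(sp)$ is a strictly increasing affine function of $\theta(p)$.

Set $\tn y=\sup_{p\in I_0}\theta(p)|y(p)|$. To see that the functionals $\pm\theta(p)\delta_p$ form a boundary with $(\star)$, it suffices to rule out the existence of a nonzero $y\in\overline E$ and distinct words $p_k\in I_0$ with $\theta(p_k)|y(p_k)|\to\tn y$.

Suppose first that the tree of initial segments of the $p_k$ is finitely branching. By K\"onig's lemma it has an infinite branch, and each node of that branch is a proper initial segment of infinitely many $p_k$. By the definition of $E$, every $v\in E$ then vanishes at infinitely many $p_k$. Taking $v$ with $\tn{y-v}<\tn y/2$ gives a contradiction.

Otherwise, after passing to a subsequence, there is $s\in\Lambda^{<\omega}$ such that $p_k$ begins with $s\beta_k$, where the $\beta_k$ are distinct labels. We may assume that $\beta_k\to\alpha$ in $\Delta$, that $\beta_k\ne\alpha$, and that either all or none of the $\beta_k$ are in $V_\alpha$. In the first case $h(\beta_k)<h(\alpha)$, and we let $P$ be the set of words of $I_0$ that begin with $s\alpha$, including $s\alpha$ itself. In the second case let $P=\{s\infty\}$. In both cases \eqref{eq:gap} gives $\sup_k\theta(p_k)<\inf_P\theta$, and \eqref{eq:coh}, applied to $v_s$ at $\alpha$, gives
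$$\limsup_k|v(p_k)|\le\sup_P|v|\qquad(v\in E).$$
This inequality passes to $\overline E$. Hence
$$\lim_k\theta(p_k)|y(p_k)|\le\frac{\sup_k\theta(p_k)}{\inf_P\theta}\,\tn y<\tn y,$$
again a contradiction.
\end{proof}

\section{The song remains the same}\label{song}

A \emph{pair} $(W,e)$ consists of a nonempty countable compact set $W\subset\Delta$ with $\chi_W\in E$, its carrier, and a function $0\le e\in E$ supported on $[W]^+$ such that
$$e(q\dm)=1\qquad\text{for all }q\in W\cap Q.$$
Thus $\chi_W-e$ is annihilated by all the functionals $y\mapsto y(q)+y(q\dm)$, $q\in Q$. The simplest pairs are $(\{q\},\chi_{q\dm})$, and they form a large family when $q$ runs through any cofinite subset of $Q$. Our aim is to show that a polyhedral norm cannot be large on the vectors $\chi_q$ and small on all the vectors $\chi_W-e$.

Let $\phi:E\to\R$ be convex and Lipschitz, $M>1$ and $\xi\ge0$. Denote by $g_{\phi,M}(\xi)$ the supremum of those $r$ for which there is a large family of pairs with $\sup\|e\|<M$ all of whose members satisfy $\phi(\chi_W-\xi e)\ge r$.

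\begin{lem}\label{g}
The function $g=g_{\phi,M}$ is finite and convex on $[0,\infty)$, and $g\ge\phi(0)$.
\end{lem}
\begin{proof}
As $\phi$ is bounded on bounded sets, $g<\infty$. The disjointly supported vectors $\chi_q-\xi\chi_{q\dm}$ form a weakly null sequence, so a subgradient of $\phi$ at $0$ shows that $g(\xi)\ge\phi(0)$. Now let $\xi=t\xi_1+(1-t)\xi_2$ with $0<t<1$, let $\delta>0$, and take any large family of pairs with $\sup\|e\|<M$. For $i=1,2$, the members with $\phi(\chi_W-\xi_ie)\ge g(\xi_i)+\delta$ do not form a large family. Hence some member is in neither subfamily, and it satisfies $\phi(\chi_W-\xi e)\le tg(\xi_1)+(1-t)g(\xi_2)+\delta$.
\end{proof}

\begin{defin}
A convex Lipschitz function $\phi$ on $E$ is \emph{sensitive} if $g_{\phi,M}(\xi)<g_{\phi,M}(0)$ for some $M>1$ and $\xi>0$.
\end{defin}

The lack of sensitivity will be used as follows.

\begin{lem}\label{exchange}
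Suppose that $\psi$ is convex, Lipschitz and not sensitive, and that $\psi(\chi_q)\ge r$ for all but finitely many $q\in Q$. Then for all $M>1$ and $\xi,\delta>0$ there is a pair $(W,e)$ with $\|e\|<M$ and $\psi(\chi_W-\xi e)\ge r-\delta$.
\end{lem}
\begin{proof}
One has $g_{\psi,M}(\xi)\ge g_{\psi,M}(0)\ge r$.
\end{proof}

\subsection{Sensitivity reappears at arbitrarily small scales}
The next result is the core of the paper. Starting from a large family of pairs on which $\phi(\chi_W)$ is almost maximal, we build a new function $e$ in finitely many gluings. If $\phi$ were not sensitive on the copies of $E$ attached to those gluings, Lemma \ref{exchange} would let us do this with almost no decrease of $\phi$.

\begin{prop}\label{repro}
Let $\phi$ be sensitive. There is $\varepsilon>0$ such that for every $\eta>0$ one can find a weakly null sequence $(v_k)$ in the unit ball of $E$ and operators $T_k:E\to E$ with $\|T_k\|\le\eta$ such that, for all $k$,
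$$\phi(v_k)\ge\phi(0)+\varepsilon\quad\text{and}\quad y\mapsto\phi(v_k+T_ky)\text{ is sensitive.}$$
\end{prop}
\begin{proof}
\emph{Step 1: the parameters.} Fix $M>1$ and $\xi_1>0$ such that $g=g_{\phi,M}$ satisfies $g(\xi_1)<g(0)$. By Lemma \ref{g}, $\varepsilon=(g(0)-\phi(0))/3$ is positive. Given $\eta$, choose $0<\xi\le\xi_1$ with $\xi M\le\min\{1,\eta\}$ and $\xi M\Lip(\phi)\le\varepsilon$. By convexity $g(\xi)<g(0)$, so we can fix $r$ with
$$\max\{g(\xi),\,g(0)-\varepsilon\}<r<g(0).$$
There is a large family $\mathcal P$ of pairs with $M_0=\sup_{\mathcal P}\|e\|<M$ and $\inf_{\mathcal P}\phi(\chi_W)>r$. Choose $M_1\in(M_0,M)$, and then $\lambda\in(0,1)$ and an integer $n\ge1$ with $M_1\lambda(1-\lambda^n)\ge M_0$. Put $\tau=\xi M_1$ and $\sigma_j=\lambda(1-\lambda^{n-j})$ for $0\le j\le n$. Then $\sigma_n=0$ and
\begin{equation}\label{eq:sigma}
\sigma_j=\lambda(1-\lambda)+\lambda\sigma_{j+1}\qquad(j<n).
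\end{equation}

\emph{Step 2: the first failure.} A \emph{$j$-triple} is a triple $(W,d,a)$ such that $d,a\ge0$, the quadruple $(W,d,\lambda a,(1-\lambda)a)$ is an admissible block, and
\begin{equation}\label{eq:triple}
(d+\sigma_ja)(m\dm)=1/M_1\qquad\text{for all }m\in W\cap Q.
\end{equation}
Say that $j$ is \emph{reached} if there is a large family of $j$-triples on which $\inf\phi(\chi_W-\tau d)>r$. The triples $(W,0,e/(M_1\sigma_0))$ with $(W,e)\in\mathcal P$ show that $0$ is reached. On the other hand $n$ is not reached, because the corresponding pairs $(W,M_1d)$ would give $g(\xi)\ge r$.

Fix $j<n$ such that $j$ is reached and $j+1$ is not. Take $\delta>0$ and a large family of $j$-triples with $\phi(\chi_W-\tau d)\ge r+3\delta$. To the block of each triple assign a subgradient of $\phi$ at $\chi_W-\tau d$; these functionals have norm at most $\Lip(\phi)$. Let $\Gamma$ be the set that Proposition \ref{glue} provides for these data.

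\emph{Step 3: the new copies of $E$.} Fix $\alpha\in\Gamma$ and a clopen neighbourhood $U$ of $\alpha$. Let $(W_q,d_q,a_q)$ be the $j$-triple whose block is $B^\alpha_q$, and write $J=1_{[U]}J_\alpha$. This is a positive operator of norm one on $E$, and \eqref{eq:J} reads
\begin{equation}\label{eq:J2}
Jy=y(\dm)\,d_q+\big(\lambda y(q)+(1-\lambda)y(q\dm)\big)a_q\qquad\text{on }[W_q\cap U].
\end{equation}
With $c=\sigma_j/\lambda\in(0,1)$, define
$$v=\chi_{V_\alpha\cap U}-\tau J(\chi_\dm+c\chi_\Delta),\qquad T=\tau cJ,\qquad\psi(y)=\phi(v+Ty).$$
Observe that $\|v\|\le1$ and $\|T\|\le\tau\le\eta$.

For all but finitely many $q$ one has $W_q\subset U$. For such $q$ the vector
$$v+T\chi_q=\chi_{V_\alpha\cap U}-\tau J\big(\chi_\dm+c(\chi_\Delta-\chi_q)\big)$$
has norm at most one, is supported on $[V_\alpha]$ and, by \eqref{eq:J2}, agrees with $\chi_{W_q}-\tau d_q$ on $[W_q]$. The subgradient inequality and \eqref{eq:glue} yield
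\begin{equation}\label{eq:psi}
\psi(\chi_q)\ge\phi(\chi_{W_q}-\tau d_q)-\delta\ge r+2\delta.
\end{equation}
In particular,
\begin{equation}\label{eq:v}
\phi(v)\ge r-\tau\Lip(\phi)\ge g(0)-2\varepsilon=\phi(0)+\varepsilon.
\end{equation}

\emph{Step 4: if $\psi$ is not sensitive, there is a $(j+1)$-triple $(V_\alpha\cap U,d,a)$ with $\phi(\chi_{V_\alpha\cap U}-\tau d)\ge r+\delta$.} By \eqref{eq:psi} and Lemma \ref{exchange} there is a pair $(W',e')$ with $\|e'\|<1/\lambda$ and $\psi(\chi_{W'}-\frac\lambda ce')\ge r+\delta$. Put
$$d=J\big(\chi_\dm+c(\chi_\Delta-\chi_{W'})+\lambda e'\big),\qquad a=J\chi_{W'}.$$
Then $v+T(\chi_{W'}-\frac\lambda ce')=\chi_{V_\alpha\cap U}-\tau d$, which gives the required inequality. The functions $d$ and $a$ are nonnegative elements of $E$ supported on $[V_\alpha\cap U]^+$. Moreover $d+a\le1$, because $\chi_\dm$, $c(\chi_\Delta-\chi_{W'})$, $\lambda e'$ and $\chi_{W'}$ have disjoint supports and are bounded by one.

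It remains to check \eqref{eq:triple}. By \eqref{eq:J2}, on $[W_q\cap U]$ we have
$$d+\sigma_{j+1}a=
\begin{cases}
d_q+\lambda c\,a_q&\text{if }q\notin W',\\
d_q+\big((1-\lambda)\lambda+\lambda\sigma_{j+1}\big)a_q&\text{if }q\in W',
\end{cases}$$
since $e'(q\dm)$ is $0$ in the first case and $1$ in the second. By the choice of $c$ and by \eqref{eq:sigma}, both expressions equal $d_q+\sigma_ja_q$. As $\alpha\notin Q$, each $m\in V_\alpha\cap U\cap Q$ belongs to some $W_q$, and so $(d+\sigma_{j+1}a)(m\dm)=1/M_1$.

\emph{Step 5: conclusion.} Suppose that uncountably many $\alpha\in\Gamma$ have arbitrarily small neighbourhoods $U$ for which $\psi$ is not sensitive. All those $\alpha$ are limit points of the family of triples obtained in Step 4, and they have the same height. That family is therefore large, and $j+1$ is reached, contrary to the choice of $j$.

So for all but countably many $\alpha\in\Gamma$ the function $\psi$ is sensitive as soon as $U$ is small enough. Choose a sequence of such points $\alpha_k$ with pairwise disjoint and small enough neighbourhoods $U_k$, and let $v_k$, $T_k$ be the corresponding vectors and operators. The $v_k$ are bounded and disjointly supported, hence weakly null, and they satisfy \eqref{eq:v}.
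\end{proof}

\subsection{Polyhedral norms are not sensitive}
We now iterate. Reaching a bad point of a norm through successive perturbations is in the spirit of the arguments of Leung \cite{leung} and Haydon \cite{haydon}.

\begin{thm}\label{insens}
Let $(Z,N)$ be a Banach space whose norm has small boundaries. For every $z\in Z$ and every bounded operator $S:E\to Z$, the function $y\mapsto N(z+Sy)$ is not sensitive.
\end{thm}
\begin{proof}
Suppose it is. Starting from $z_\emptyset=z$ and $S_\emptyset=S$, we define for $s\in\N^{<\omega}$ points $z_s$ and operators $S_s$ such that $y\mapsto N(z_s+S_sy)$ is sensitive. Given these, let $\varepsilon_s$ be the number provided by Proposition \ref{repro}, and set $z_{sk}=z_s+S_sv_k$ and $S_{sk}=S_sT_k$. If $\eta$ is taken small enough, then
\begin{itemize}
\item $z_{sk}\to z_s$ weakly as $k\to\infty$, and $N(z_{sk})\ge N(z_s)+\varepsilon_s$;
\item $N(z_{sk}-z_s)\le\|S_s\|$ and $\|S_{sk}\|\le\min\{\|S_s\|/2,\ \varepsilon_s/10\}$.
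\end{itemize}
The closed span $H$ of all the $z_s$ is separable, so it has a boundary $\bigcup_{n\ge0}C_n$ with each $C_n$ norm-compact. We choose a branch of $\N^{<\omega}$. Weakly convergent sequences converge uniformly on $C_n$, so at a node $s$ of length $n$ we can move to a successor $sk$ with
$$f(z_{sk})\le f(z_s)+\varepsilon_s/5\le N(z_s)+\varepsilon_s/5\qquad(f\in C_n).$$
Along this branch the points converge to some $x\in H$, and $N(x-z_{sk})\le2\|S_{sk}\|\le\varepsilon_s/5$ at each step. Thus, if $s$ is the node of length $n$ and $f\in C_n$,
$$f(x)\le N(z_s)+\tfrac25\varepsilon_s<N(z_s)+\tfrac45\varepsilon_s\le N(x).$$
No element of the boundary attains the norm of $x$, which is absurd.
\end{proof}

\section{Twist and shout}\label{twist}

\subsection{A twisted sum of $C(\omega^\omega)$ and a subspace of $\overline E$}
Fix a bijection $\ell:Q\to\{1,2,\dots\}$ and consider the tree
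$$\T=\{\emptyset\}\cup\{q_1\dots q_k\in Q^{<\omega}:1\le k\le\ell(q_1)\}.$$
If $t\in\T$ is not terminal then $tm\in\T$ for all $m\in Q$. For $t\in Q^{<\omega}$ let $\T_t$ be the set of nodes of $\T$ that begin with $t$; it is empty if $t\notin\T$. The sets $\T_t$ and their complements generate a compact topology on $\T$ whose $\omega$-th derived set consists of the root alone. Hence $\T$ is homeomorphic to $[0,\omega^\omega]$.

Following Foia\c s and Singer \cite{fs} and \cite{ccky}, we obtain the twisted sum from a linear map into $\ell_\infty(\T)$ whose values have small oscillation at every point. Let $\Sigma$ be the set of those $\alpha\in\Lambda\setminus Q$ for which every carrier $W^\alpha_q$ is a singleton $\{\pi_\alpha(q)\}\subset Q$. Each $\pi_\alpha$ is injective and $\pi_\alpha(Q)$ is a sequence converging to $\alpha$. Therefore $\pi_\alpha(Q)\cap\pi_\beta(Q)$ is finite when $\alpha\ne\beta$.

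For $t\in Q^{<\omega}$, $\alpha\in\Sigma$ and $y\in E$, define $w_{t,\alpha}(y)\in\ell_\infty(Q)$ by
$$w_{t,\alpha}(y)(q)=y(t\alpha q)+y(t\alpha q\dm).$$
Let $X_0$ be the space of those $y\in E$ for which $w_{t,\alpha}(y)=0$ for all but finitely many $(t,\alpha)$, and let $F$ be the space of those for which this holds for all $(t,\alpha)$. Define a linear map $\Omega:X_0\to\ell_\infty(\T)$, vanishing on $F$, by
\begin{equation}\label{eq:omega}
\Omega y=\sum_{t,\alpha}\Big(\sum_{q\in Q}w_{t,\alpha}(y)(q)\,1_{\T_{t\pi_\alpha(q)}}\Big).
\end{equation}
The outer sum is finite, and each inner sum is a pointwise sum of disjointly supported functions.

\begin{lem}\label{osc}
$\dist(\Omega y,C(\T))\le2\|y\|$ for all $y\in X_0$.
\end{lem}
\begin{proof}
Fix $u\in\T$. The term of \eqref{eq:omega} with index $(t,\alpha)$ is constant on each clopen set $\T_{tm}$ and on $\T\setminus\T_t$, so it is constant near $u$ if $t\ne u$. The finitely many nonzero terms with $t=u$ vanish at $u$ and are bounded by $2\|y\|$, and their supports become disjoint after removing finitely many sets $\T_{um}$. Thus $|\Omega y-\Omega y(u)|\le2\|y\|$ on a clopen neighbourhood of $u$. Take a finite subcover and make it disjoint to obtain a locally constant function within $2\|y\|$ of $\Omega y$.
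\end{proof}

Let $X$ be the closure of $X_0$ in $\overline E$, and let $Z$ be the closure in $\ell_\infty(\T)\oplus_\infty X$ of
$$\{(f+\Omega y,\,y):f\in C(\T),\ y\in X_0\}.$$
By Lemma \ref{osc}, each $y\in X_0$ is the second coordinate of an element of $Z$ of norm at most $3\|y\|$, so the second projection maps $Z$ onto $X$. The same lemma gives $\dist(f,C(\T))\le2\|y\|$ for all $(f,y)\in Z$, so the kernel of that projection is $C(\T)\oplus0$. We have an exact sequence
\begin{equation}\label{eq:seq}
0\To C(\omega^\omega)\To Z\To X\To0 .
\end{equation}

\subsection{The twisted sum is not isomorphically polyhedral}

\begin{proof}[Proof of Theorem \ref{main}]
The spaces in \eqref{eq:seq} have density at most $\con$ because $|E|=\con$. With the norm of Proposition \ref{poly}, $X$ has a boundary with property $(\star)$. By Lemma \ref{small}, it remains to show that no equivalent norm $N$ on $Z$ has small boundaries. Suppose that $N$ does, and that $\|\cdot\|\le N\le C\|\cdot\|$.

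For $t=q_1\dots q_k\in Q^{<\omega}$ write $J_t=J_{q_1}\cdots J_{q_k}$. The function $J_ty$ has section $y$ at $t$ and vanishes elsewhere. Since $\Sigma\cap Q=\emptyset$, one has $w_{ts,\alpha}(J_ty)=w_{s,\alpha}(y)$, while $w_{u,\alpha}(J_ty)=0$ if $u$ does not begin with $t$. In particular $J_tF\subset F$. For $t\in\T$ put
$$z_t=\Big(\frac12\sum_{s}1_{\T_s},\,0\Big),\qquad\rho(t)=\sup\big\{N\big(z_t+(0,J_tx)\big):x\in F,\ \|x\|\le1\big\},$$
where $s$ runs through the $|t|+1$ initial segments of $t$. We claim that
\begin{equation}\label{eq:claim}
\rho(t)\ge\inf_{m\in Q}\rho(tm)\qquad\text{whenever $t$ is not terminal.}
\end{equation}

Let $r<\inf_m\rho(tm)$ and $\delta>0$. For each $m\in Q$ choose $x_m$ in the unit ball of $F$ and $z^*_m$ in the dual ball of $N$ with
$$z_m^*\big(z_{tm}+(0,J_tJ_mx_m)\big)\ge r.$$
The functional $y\mapsto z^*_m(0,J_ty)$ is defined on the subspace $\{y\in E:(0,J_ty)\in Z\}$ and has norm at most $C$. Let $f_m\in E^*$ be a Hahn--Banach extension of it. The blocks $(\{m\},J_mx_m,0,0)$, $m\in Q$, are admissible and form a large family. Apply Proposition \ref{glue} to them, with the functionals $f_m$ and the number $\delta$, and pick $\alpha\in\Gamma$. Then $\alpha\in\Sigma$.

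For $y\in E$, the function $J_\alpha y$ has section $y$ at $\alpha$, section $y(\dm)x_m\in F$ at each $m\in\pi_\alpha(Q)$, and section $0$ at all other letters. Consequently $J_tJ_\alpha y\in X_0$, and
$$Sy=(\Omega J_tJ_\alpha y,\,J_tJ_\alpha y)=\Big(\sum_{q\in Q}\big(y(q)+y(q\dm)\big)1_{\T_{t\pi_\alpha(q)}},\ J_tJ_\alpha y\Big)$$
defines a bounded operator $S:E\to Z$. By Theorem \ref{insens}, the function
$$\psi(y)=N\big(z_t+S(\chi_\dm+\tfrac12y)\big)$$
is not sensitive.

Let $q\in Q$ and $m=\pi_\alpha(q)$. We can write $J_\alpha(\chi_\dm+\frac12\chi_q)=J_mx_m+v$, where $v\in E$ is supported on $[V_\alpha\setminus\{m\}]$ and $\|v\|\le1$. Then
$$z_t+S(\chi_\dm+\tfrac12\chi_q)=z_{tm}+(0,J_tJ_mx_m)+(0,J_tv).$$
This shows that $(0,J_tv)\in Z$. Applying $z_m^*$ and \eqref{eq:glue}, we get $\psi(\chi_q)\ge r+f_m(v)\ge r-\delta$.

Lemma \ref{exchange} now provides a pair $(W,e)$ with $\|e\|<2$ and $\psi(\chi_W-e)\ge r-2\delta$. The function $y=\chi_\dm+\frac12(\chi_W-e)$ has norm one, and $y(q)+y(q\dm)=0$ for all $q\in Q$. Hence $x=J_\alpha y$ lies in the unit ball of $F$ and $Sy=(0,J_tx)$. It follows that $\rho(t)\ge\psi(\chi_W-e)\ge r-2\delta$, which proves \eqref{eq:claim}.

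Finally, fix $q\in Q$. Every terminal node $t\in\T_q$ has length $\ell(q)$, so $\rho(t)\ge\|z_t\|=(\ell(q)+1)/2$. Finitely many applications of \eqref{eq:claim}, one for each level, give $\rho(q)\ge(\ell(q)+1)/2$. But $\|z_q+(0,J_qx)\|\le1$ for every $x$ in the unit ball of $F$, so $\rho(q)\le C$. This is impossible when $\ell(q)\ge2C$.
\end{proof}

\section{After the gold rush}

The same sequence settles the three-space problem for several relatives of polyhedrality.

\begin{cor}
None of the following is a three-space property:
\begin{enumerate}
\item To be isomorphically polyhedral.
\item To have an equivalent norm that admits a boundary with property $(\star)$.
\item To have an equivalent LFC norm.
\item To admit a locally finite tiling by bounded convex bodies.
\end{enumerate}
\end{cor}
\begin{proof}
De Bernardi, del R\'{\i}o, Russo and Somaglia \cite{ddrs} prove that (4) is equivalent to having an equivalent norm that is both polyhedral and LFC. So (2) implies the other three properties, and each of the four implies the existence of an equivalent norm with small boundaries. Both ends of \eqref{eq:seq} satisfy (2), while $Z$ has no such norm.
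\end{proof}

We can also determine which $C(K)$-spaces may replace $c_0(\kappa)$ in the theorem of \cite{cs}. Recall that a compact space $K$ has \emph{finite height} if its $n$-th derived set $K^{(n)}$ is empty for some $n\in\N$.

\begin{thm}
For a compact Hausdorff space $K$ the following are equivalent:
\begin{enumerate}
\item $K$ has finite height.
\item Every twisted sum of $C(K)$ and a space having a boundary with property $(\star)$ is isomorphically polyhedral.
\end{enumerate}
\end{thm}
\begin{proof}
That (1) implies (2) is an iteration of the result of \cite{cs}, whose proof we recall. Let $R:Z_1\to X_1$ be a quotient map with kernel $c_0(\kappa)$, and let $\mathcal B$ be a boundary with $(\star)$ for $X_1$. Extend the coordinate functionals to a bounded family $(z_i^*)$ in $Z_1^*$. There is $C>0$ such that $\limsup_i|z^*_i(z)|\le C\|Rz\|$ along the cofinite filter. So the functionals $\pm z_i^*$ together with $2CR^*\mathcal B$ form a boundary with $(\star)$ for the equivalent norm $\max\{\sup_i|z_i^*(z)|,\,2C\|Rz\|\}$.

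Now let $Z_1$ be a twisted sum of $C(K)$ and $X_1$. The functions that vanish on $K'$ form a copy of $c_0(K\setminus K')$, and the quotient of $Z_1$ by this subspace is a twisted sum of $C(K')$ and $X_1$. By induction on the height, $Z_1$ has an equivalent norm admitting a boundary with $(\star)$.

Conversely, suppose that $K$ does not have finite height. It is enough to find a copy of $C(\omega^\omega)$ in $C(K)$, because the pushout of \eqref{eq:seq} is then a twisted sum of $C(K)$ and $X$ containing $Z$. If $K$ is not scattered, $C(K)$ contains $C[0,1]$. If $K$ is scattered, it is zero-dimensional and there are pairwise disjoint clopen sets $U_q$, $q\in Q$, with $U_q\cap K^{(\ell(q))}\ne\emptyset$. Moreover, every clopen set that meets $K^{(n+1)}$ contains infinitely many pairwise disjoint clopen sets that meet $K^{(n)}$. We thus obtain nonempty clopen sets $(U_t)_{t\in\T}$, with $U_\emptyset=K$, such that the sets $U_{tm}$ are pairwise disjoint subsets of $U_t$. The assignment $1_{\T_t}\mapsto1_{U_t}$ extends to an isometric embedding of $C(\T)$ into $C(K)$.
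\end{proof}

The construction uses uncountably many gluings in an essential way, and it gives no information about separable twisted sums. Two further questions are left open:
\begin{itemize}
\item Is there, in {\sf ZFC}, a counterexample of density $\aleph_1$?
\item Is every twisted sum of an isomorphically polyhedral space and $c_0(I)$, the latter now being the quotient, isomorphically polyhedral?
\end{itemize}

\end{document}
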